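\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CA}{\text{-}\mathsf{CA}}
\newcommand{\AC}{\text{-}\mathsf{AC}}
\newcommand{\Det}{\mathsf{Det}(\Sigma^1_1)}
\newcommand{\zs}{0^\sharp}
\newcommand{\res}{{\restriction}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Harrington's theorem on analytic determinacy is not provable in $\Delta^1_3\CA_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrington proved that lightface analytic determinacy implies the existence of $\zs$. We code a chain of elementary embeddings by a symmetric product forcing, and obtain a $\beta$-model of $\Pi^1_2$ Comprehension in which all lightface analytic games are determined but $\zs$ does not exist. It follows that Harrington's theorem is not provable in $\Delta^1_3\CA_0$, nor even in $\Sigma^1_3\AC_0$.
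\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Answering Problem 80 of Friedman \cite{Fr}, Harrington \cite{Ha} proved that $\Det$, the determinacy of lightface analytic games, implies the existence of $\zs$. The converse is due to Martin \cite{Ma}. Both statements belong to the language of second order arithmetic. Examining the axioms behind Harrington's theorem, Cheng and Schindler \cite{CS} point out that its known proofs
\begin{quote}
[...] are done in two steps: first show that $Det(\Sigma^1_1)$ implies $\mathsf{HP}$, and then show that $\mathsf{HP}$ implies $\zs$ exists.
\end{quote}
Here $\mathsf{HP}$, \emph{Harrington's principle}, says that for some real $x$ all $x$-admissible ordinals are cardinals in $L$.

It is shown in \cite{CS} that the second step can be carried out in fourth order arithmetic but not in third order arithmetic.\footnote{A preprint of Aguilera and Lubarsky on Harrington's principle in second order arithmetic is cited in \cite{AKY}. We have not seen it.} This is a limitation of the proof rather than of the theorem, since the models of \cite{CS} are built to satisfy $\mathsf{HP}$ and no winning strategies are produced there. Whether the theorem itself can be proved within second order arithmetic is asked in Cheng's monograph \cite{Ch}, where such a proof is given for the version with real parameters. We know of no published result that excludes a proof of the lightface theorem even in $\mathsf{ATR}_0$ or $\Pi^1_1\CA_0$.

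This paper answers the question in the negative for all subsystems up to $\Delta^1_3\CA_0$. We prove the following two theorems.

\begin{theorem}\label{t1}
Assume that $\zs$ exists. There is a countable $\beta$-model $M$ of $\Pi^1_2\CA_0$ such that:
\begin{enumerate}
\item[\rm(i)] in $M$, a single real computes winning strategies for all lightface analytic games;
\item[\rm(ii)] every real in $M$ that is definable in $M$ without parameters is set-generic over $L$;
\item[\rm(iii)] $M\models$ ``$\zs$ does not exist''.
\end{enumerate}
Thus Harrington's theorem is not provable from $\Pi^1_2$ Comprehension together with the full schemata of induction and bar induction.
\end{theorem}

If a $\beta$-model is not required, one can go higher.

\begin{theorem}\label{t2}
If $\mathsf{ZFC}+$``$\zs$ exists'' is consistent, then so is
\[
\Sigma^1_3\AC_0+\Det+\text{``$\zs$ does not exist''}.
\]
Hence Harrington's theorem is not provable in $\Delta^1_3\CA_0$.
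\end{theorem}

Nothing is claimed here about $\Pi^1_3\CA_0$ or stronger systems.

The product form of our forcing and the permutation argument for Theorem~\ref{t1}(ii) come from Kanovei and Lyubetsky \cite{KL}. They write a real into the pattern of a generic array, so that the real is definable in their model, but only by a formula beyond the reach of $\Sigma^1_2$ Comprehension. Permutations of the array then show that the reals definable without parameters lie in the ground model. The status of $\zs$ over $M$ is similar (Section~\ref{smodel} and Remark~\ref{rdef}), with almost disjoint coding in place of Sacks forcing.

The new difficulty is to obtain winning strategies while $\zs$ is kept out of the model. We do this by a transfinite priority argument along a chain of elementary embeddings. The argument descends from Harrington's method of workers and Ash's $\alpha$-systems \cite{AK}, in a game form similar to Montalb\'an's \cite{Mo}. Its limit step resembles Martin's inverse limit of coverings \cite{Ma2}, and our ordinal clocks are akin to Steel's tags \cite{St}. The coding is that of Jensen and Solovay \cite{JS}, with generic codes as in Jensen's coding theory \cite{BJW}. Embeddings between levels of $L$ that exist in a L\'evy collapse are used as in \cite{Sc,CS}.

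\section{Preliminaries}\label{sprel}

We follow Simpson \cite{Si} on subsystems of second order arithmetic. A \emph{$\beta$-model} is an $\omega$-model that is correct for $\Pi^1_1$ formulas with parameters. The sentence ``$\zs$ exists'' may be read in either of the two usual ways: there is a well-founded remarkable Ehrenfeucht--Mostowski set, or, as in \cite{CS}, there is a countable iterable premouse $(L_\alpha,\in,U)$. Both sentences are $\Sigma^1_3$.

\textbf{From now on we work in $\mathsf{ZFC}+$``$\zs$ exists''.}

Let $\cO^y$ be Kleene's system of notations relative to $y\in\omega^\omega$, and let $|a|^y$ be the ordinal denoted by $a\in\cO^y$. Every lightface $\Pi^1_1$ set has the form $\{y:e\in\cO^y\}$ for some $e$; see \cite{Sa}. Let $\cG_e$ be the game on $\omega$ in which player I wins a play $y$ iff $e\in\cO^y$. A dummy first move interchanges the players, so $\Det$ amounts to the determinacy of all $\cG_e$.

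Let $E$ be the set of all $e$ such that I has no winning strategy in $\cG_e$. By Shoenfield absoluteness, $E$ belongs to $L$ and has the same definition there, and for $e\notin E$ player I has a constructible winning strategy. For $e\in E$ player II has a winning strategy, by \cite{Ma}.

We read a real $\tau$ as a family of strategies $\tau_e(t)=\tau(\langle e,t\rangle)$ for II.

\begin{definition}
Let $\alpha<\omega_1$. A real $\tau$ is \emph{$\alpha$-good} if there are no $e\in E$ and no play $y$ according to $\tau_e$ such that $e\in\cO^y$ and $|e|^y<\alpha$.
\end{definition}

This property is $\Pi^1_1$ in $E$ and a code of $\alpha$. Good reals exist. Hence, by Shoenfield absoluteness, an $\alpha$-good real exists in every inner model of $\mathsf{ZFC}$ in which $\alpha$ is countable.

Let $i_0<i_1<\cdots$ be the Silver indiscernibles. If $\iota=i_\xi$ then we put $\iota[k]=i_{\xi+k}$. We use the following standard facts; see \cite[Chapter 18]{Je} for the first two.
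\begin{enumerate}
\item[(S1)] Each indiscernible $\iota$ is inaccessible in $L$, and $L_\iota\prec L$. Every constructible set is definable in $L$ from finitely many indiscernibles.
\item[(S2)] For indiscernibles $\iota<\mu$ there is an elementary embedding $L\to L$, the \emph{shift from $\iota$ to $\mu$}, which is the identity on $L_\iota$ and maps the indiscernibles ${\ge}\,\iota$ onto the indiscernibles ${\ge}\,\mu$.
\item[(S3)] Let $W$ be an inner model of $\mathsf{ZFC}$, and let $A,B\in W$ be structures with $A$ countable in $W$. If a partial map in $W$ extends to an elementary embedding $A\to B$, then it extends to one in $W$. (The tree of finite approximations is ill-founded.)
\end{enumerate}

\section{Arenas}

For a countable indiscernible $\iota$ put $K(\iota)=(L_{\iota[2]},\in,\iota,\iota[1])$. All these structures have the same theory, and this theory is a constructible real.

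\begin{definition}
An \emph{arena} is a structure $N=(L_\theta,\in,\kappa,\lambda)$ with this theory. We write $\theta^N,\kappa^N,\lambda^N$ when necessary.
\end{definition}

\textbf{We argue inside an arena $N$.} By Section~\ref{sprel} and (S1), the collapse $\lambda^{<\omega}$ forces that a $\lambda$-good real exists. Let $\dot\tau$ be the $<_L$-least name for such a real. For $p\in\lambda^{<\omega}$, let $\ell(p)$ be the longest string of length at most $|p|$ that $p$ forces to be an initial segment of $\dot\tau$.

A \emph{node} is a pair $v=(p,X)$, where $p\in\lambda^{<\omega}$ and $X$ is a finite set of pairs $(D,\alpha)$ with $D\subseteq\lambda^{<\omega}$ dense open and $\alpha<\lambda$. The \emph{label} of $v$ is $\ell(v)=\ell(p)$. Put $(p,X)<(p',X')$ if $p\subseteq p'$, $\ell(p)\subsetneq\ell(p')$, and
\[
\text{for each }(D,\alpha)\in X,\text{ either }p'\in D\text{ or }(D,\alpha')\in X'\text{ for some }\alpha'<\alpha.
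\]
So $\alpha$ is a clock for meeting $D$. The relation $<$ is transitive, and every node has extensions with arbitrarily long labels. Let $P^N$ be this labelled partial order. If $N=K(\iota)$ then $P^N$ is definable in $L$ from $\lambda^N$ alone.

The \emph{type of depth $\beta$} of a node is defined by recursion:
\[
\tp_\beta(v)=\langle\ell(v),\Ext_\beta(v)\rangle,\qquad
\Ext_\beta(v)=\{\langle\gamma,\tp_\gamma(u)\rangle:\gamma<\beta,\ u>v\}.
\]
This recursion is absolute, so nodes of different arenas can be compared. We write $u\equiv_\beta v$ if $\tp_\beta(u)=\tp_\beta(v)$. This implies $u\equiv_\gamma v$ for $\gamma<\beta$. Also, $v<u$ implies $\Ext_\beta(u)\subseteq\Ext_\beta(v)$.

\begin{lemma}\label{clock}
If $\beta\le\alpha<\lambda$ then $(p,X)\equiv_\beta(p,X\cup\{(D,\alpha)\})$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. Every extension of the second node extends the first. Conversely, let $(p',X')>(p,X)$ and $\gamma<\beta$. Then $(p',X'\cup\{(D,\gamma)\})$ extends the second node, and it is $\equiv_\gamma(p',X')$ by the inductive hypothesis.
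\end{proof}

\section{Two auxiliary games}\label{sgames}

Fix a countable arena $N$ and an ordinal $\beta$ with $1\le\beta<\theta^N$. Put
\[
w\preccurlyeq_\beta v\quad\text{iff}\quad\forall\gamma<\beta\ \exists u\ge w\ (u\equiv_\gamma v).
\]
Clearly $w\equiv_\beta v$ implies $w\preccurlyeq_\beta v$.

Two players, Replacer and Extender, produce nodes $v_0,w_0,v_1,w_1,\dots$, starting from a given node $v_0=v$. Replacer answers $v_m$ by $w_m$, subject to
\[
w_m\equiv_\beta v_m\ \text{ in the game }A_\beta(v),\qquad
w_m\preccurlyeq_\beta v_m\ \text{ in the game }B_\beta(v).
\]
Extender then picks $v_{m+1}>w_m$ with $\ell(v_m)\subsetneq\ell(v_{m+1})$. He can always do so, with a label as long as he likes. The \emph{outcome} of the run is the real $\bigcup_m\ell(v_m)$. We write $\Gamma(N,v)$ for $B_\kappa(v)$, where $\kappa=\kappa^N$.

In these games a \emph{strategy} is always a strategy of Replacer. Formally it assigns a legal answer to $v_m$ to every sequence of nodes $\langle v_0,\dots,v_m\rangle$ with $v_0=v$. Where nothing else is specified, the answer is $v_m$. A strategy \emph{refines} another one, possibly in a different game or arena, if every outcome of the first is an outcome of the second.

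A \emph{numbering} of $N$ is a surjection $\nu:\omega\to N$. A real $Z$ \emph{presents} $N$ if it computes the elementary diagram of $N$ under the numbering in question. Then $Z$ decides $=$, $<$, $\equiv_\beta$, $\preccurlyeq_\beta$ and computes labels. In particular programs may replace their inputs by least numbers, and so act on nodes rather than numbers. \textbf{In this section $Z$ presents $N$, and all constructions are uniform.}

\begin{lemma}\label{top}
$Z$ computes a strategy in $\Gamma(N,v)$ all of whose outcomes are $\lambda^N$-good.
\end{lemma}
\begin{proof}
List the dense open subsets of $\lambda^{<\omega}$ in $N$ as $D_0,D_1,\dots$. Answer $v_m=(p_m,X_m)$ by $(p_m,X_m\cup\{(D_m,\kappa)\})$. This is legal by Lemma~\ref{clock}. Clocks cannot decrease forever, so the $p_m$ generate a filter $g$ generic over $N$. The outcome is the value of $\dot\tau$. It is $\lambda$-good in the transitive model $N[g]$, and hence it is really $\lambda$-good.
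\end{proof}

\begin{lemma}\label{BA}
If $1\le\gamma<\beta$, then any strategy $S$ in $B_\beta(v)$ is refined by a strategy in $A_\gamma(v)$ that is recursive in $S\oplus Z$.
\end{lemma}
\begin{proof}
When $S$ answers $v_m$ by $w$, play the first $u\ge w$ with $u\equiv_\gamma v_m$. Any legal reply to $u$ is a legal reply to $w$.
\end{proof}

\begin{lemma}\label{AB}
Let $S_0,S_1,\dots$ be strategies in $A_\beta(v)$. There is a strategy $S^*$ in $B_\beta(v)$, whose answer in round $t$ is computed from $Z$ and $S_0,\dots,S_t$, with the following property: if the $S_t$ converge pointwise to $S$, then $S^*$ refines $S$.

Consequently, from any index $i$ one effectively obtains a $Z$-index of a strategy in $B_\beta(v)$. If $i$ is a $Z'$-index of a strategy in $A_\beta(v)$, then the new strategy refines that one.
\end{lemma}
\begin{proof}
After round $t$ Replacer holds a \emph{record} $u_0,w_0,\dots,u_k,w_k$. This is a position of $A_\beta(v)$ consistent with $S_t$, and $w_k$ is his last actual move. The first record is $v,S_0(v)$.

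Suppose that Extender now plays $u_{k+1}>w_k$. Let $m$ be the least number $\le k$ with $S_{t+1}(u_0,\dots,u_m)\ne w_m$, and let $m=k+1$ if there is none. Replacer plays $w=S_{t+1}(u_0,\dots,u_m)$, and the new record is $u_0,w_0,\dots,u_m,w$.

This move is legal. Indeed, if $m=k+1$ then $w\equiv_\beta u_{k+1}$. Otherwise
\[
\Ext_\beta(w)=\Ext_\beta(u_m)\supseteq\Ext_\beta(w_k),
\]
and the last set contains $\langle\gamma,\tp_\gamma(u_{k+1})\rangle$ for all $\gamma<\beta$.

Assume that $S_t\to S$. By induction on $m$, the entries $u_m,w_m$ of the record are eventually present and constant. Namely, once the earlier entries have settled, $u_m$ is present from the next round on and is never removed, and then $w_m=S_t(u_0,\dots,u_m)$ converges. The limit record is a run according to $S$. Its nodes $u_m$ form a subsequence of the actual nodes $v_t$, so the two runs have the same outcome.

For the last claim, let $S_t$ run program $i$ for $t$ steps with the $t$-th approximation to $Z'$, and repeat the last node if no legal answer appears.
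\end{proof}

Note that the last claim yields a total legal strategy for \emph{every} index $i$. This will be essential in Lemma~\ref{descent}.

\section{Links and chains}

\begin{definition}
A \emph{link} is an elementary embedding $j:N\to N'$ of arenas such that $j$ is the identity on $\kappa^N$, $\theta^N<\kappa^{N'}$, and $P^N$, $P^{N'}$ realize the same types of depth $\kappa^N+2$.
\end{definition}

\begin{lemma}\label{std}
Let $\iota,\mu$ be countable indiscernibles with $\iota[2]<\mu$. Every elementary embedding $K(\iota)\to K(\mu)$ that is the identity on $\iota$ is a link.
\end{lemma}
\begin{proof}
The set of types of depth $\iota+2$ realized in $P^{K(\iota)}$ is definable in $L$ from $\iota$ and $\iota[1]$. It has rank less than $\iota+\omega$, so it belongs to $L_{\iota[1]}$. The shift from $\iota[1]$ to $\mu[1]$ therefore fixes it. The same shift maps it to the corresponding set for $P^{K(\mu)}$.
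\end{proof}

The next lemma is the main point of the priority argument. A strategy can be pulled back along a link by an oracle that needs two jumps to see the link.

\begin{lemma}\label{step}
Let $j:N\to N'$ be a link of numbered arenas, and let $2\le c<\omega$. Suppose that $Z$ presents $N$, while $Z''$ presents $N'$ and computes both $j$ and the inclusion $N\subseteq N'$.

From a node $v$ of $N$ and any index $i$ one uniformly obtains a $Z$-index of a strategy in $\Gamma(N,v)$. If $i$ is a $Z^{(c)}$-index of a strategy in $\Gamma(N',j(v))$, then the new strategy refines that one.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa^N$, $P=P^N$, $P'=P^{N'}$. The types of depth ${<}\,\kappa$ realized in $P$ belong to $L_\kappa$, so $j$ fixes them. Hence $u\equiv_\kappa j(u)$ for all $u\in P$.

\textbf{Step 1.} We claim that for $u\in P$,
\begin{equation}\label{free}
\exists u'>j(v)\ (u'\equiv_\kappa u)\quad\text{iff}\quad
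\forall\gamma<\kappa\ \exists v'>v\ (v'\equiv_\gamma u).
\end{equation}
From left to right, use $v\equiv_\kappa j(v)$. From right to left, apply $j$ to the right-hand side, take $\gamma=\kappa<j(\kappa)$, and use $j(u)\equiv_\kappa u$.

Every type of depth $\kappa$ realized in $P'$ is realized in $P$. So \eqref{free}, together with $v\equiv_\kappa j(v)$, defines $\tp_{\kappa+1}(j(v))$ in $N$ from $v$ by a fixed formula that does not mention $j$. This type is realized in $P$. Hence $Z$ alone finds a node $v^*\in P$ with
\[
v^*\equiv_{\kappa+1}j(v),\qquad v^*\equiv_\kappa v.
\]

\textbf{Step 2.} Suppose that $i$ is as in the last sentence of the lemma, and work in $N'$. Lemma~\ref{BA} gives a $Z^{(c)}$-recursive refinement in $A_{\kappa+1+(c-2)}(j(v))$. Lemma~\ref{AB} followed by Lemma~\ref{BA} removes one jump and one unit of depth. After $c-2$ repetitions we have a $Z''$-recursive refinement $S'$ in $A_{\kappa+1}(j(v))$.

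\textbf{Step 3.} We transfer $S'$ to the game $A_{\kappa+1}(v^*)$ in $N$. Replacer keeps a parallel run $v'_0=j(v),w'_0,v'_1,\dots$ according to $S'$, with $v'_m\equiv_{\kappa+1}v_m$. He plays a node $w_m\in P$ with $w_m\equiv_{\kappa+2}w'_m$, which exists since $j$ is a link. Given $v_{m+1}>w_m$, he finds $v'_{m+1}>w'_m$ with $v'_{m+1}\equiv_{\kappa+1}v_{m+1}$. As $P\in N'$, these searches use only the diagram of $N'$ and the inclusion. So we get a $Z''$-recursive refinement of $S'$.

\textbf{Step 4.} Lemmas \ref{AB} and \ref{BA}, applied in $N$, give a $Z'$-recursive refinement in $A_\kappa(v^*)$. Since $v^*\equiv_\kappa v$, we may use it in $A_\kappa(v)$. One more application of Lemma~\ref{AB} gives a $Z$-recursive refinement in $B_\kappa(v)$.

All these operations on indices make sense for arbitrary $i$, and the last one always returns a strategy.
\end{proof}

\begin{definition}\label{chain}
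A \emph{chain} $C$ of length $\eta$ consists of arenas $N_\gamma$ and commuting elementary embeddings $j_{\gamma\delta}:N_\gamma\to N_\delta$ for $\gamma\le\delta\le\eta$, together with the following data for each $\gamma<\eta$: a bijection $f_\gamma:\omega\to N_{\gamma+1}$, a number $k_\gamma<\omega$, and a finite sequence $s_\gamma\in N_\gamma$.

Let $r_\gamma\in2^\omega$ code $k_\gamma$ and, under the numbering $f_\gamma$, the elementary diagram of $N_{\gamma+1}$, the graph of $j_{\gamma,\gamma+1}$, and the element $s_\gamma$. We require the following.
\begin{enumerate}
\item[(C1)] Each $j_{\gamma,\gamma+1}$ is a link. For limit $\delta\le\eta$, $N_\delta$ is the direct limit of the earlier arenas.
\item[(C2)] $f_\gamma$ maps the even numbers onto $N_\gamma$, and $f_{\gamma+1}(2m)=f_\gamma(m)$ if $\gamma+1<\eta$.
\item[(C3)] If $\delta<\eta$ is a limit then $k=\liminf_{\gamma\to\delta}k_\gamma$ is finite. Moreover, for each $m$, all sufficiently large $\gamma<\delta$ with $k_\gamma=k$ satisfy
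\[
j_{\gamma\delta}(s_\gamma)(m)=\langle r_\delta(m),f_\delta(2m)\rangle.
\]
\end{enumerate}
\end{definition}

The ordinals $\kappa_\gamma=\kappa^{N_\gamma}$ increase strictly, so $\kappa_\gamma\ge\gamma$, and $j_{\gamma\delta}$ is the identity on $L_{\kappa_\gamma}$. The notions of a link and of a chain are absolute for transitive models of $\mathsf{ZFC}^-$ that contain the theory of arenas.

\section{The reflecting chain}

Put $\sigma_n=i_{\omega\cdot(n+1)}$ and $\sigma=\sup_n\sigma_n$. Fix a filter $G\subseteq\mathrm{Col}(\omega,{<}\sigma)$ generic over $L$; it exists since $\sigma[1]$ is countable. Let
\[
W_n=L[G\res\sigma_n],\qquad H_n=L_{\sigma_n}[G\res\sigma_n].
\]
Then $\sigma_n=\omega_1^{W_n}$, and $H_n$ consists of the sets hereditarily countable in $W_n$.

\begin{lemma}\label{factor}
Let $h:N\to K(\sigma_n)$ be a link in $W_n$, and let $s\in K(\sigma_n)$. Then $W_n$ contains links $j:N\to N'$ and $h'\colon N'\to K(\sigma_n)$ with $h=h'\circ j$ and $s\in\ran h'$.
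\end{lemma}
\begin{proof}
By the $\sigma_n$-chain condition, $\ran h\cup\{s\}$ is covered by the range of a constructible sequence $A$ of elements of $K(\sigma_n)$, of some length $\mu<\sigma_n$. Then $A\in K(\sigma_n)$. Define $A$ from finitely many indiscernibles. Take an indiscernible $\iota<\sigma_n$ above $\mu$, $\theta^N$, and those of these parameters that lie below $\sigma_n$.

The shift from $\iota$ to $\sigma_n$ maps some $\bar A\in K(\iota)$ to $A$. By (S3), $W_n$ contains an elementary $h':K(\iota)\to K(\sigma_n)$ that is the identity on $\iota$ and maps $\bar A$ to $A$. It is a link by Lemma~\ref{std}, and $\ran A\subseteq\ran h'$. Then $j=(h')^{-1}\circ h$ is a link as well, because $N$, $K(\iota)$ and $K(\sigma_n)$ realize the same types of depth $\kappa^N+2$.
\end{proof}

\begin{theorem}\label{refl}
There is a sequence $C$ of length $\sigma$, with $N_0=K(i_0)$, whose proper initial segments are chains, such that for all $n$:
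\begin{enumerate}
\item[\rm(a)] $C\res\gamma\in H_n$ for all $\gamma<\sigma_n$;
\item[\rm(b)] if $\varphi$ is a formula, $p\in H_n$, $n'>n$, and $H_{n'}\models\varphi(C\res\gamma,p)$ for some $\gamma<\sigma_{n'}$, then $H_n\models\varphi(C\res\gamma,p)$ for some $\gamma<\sigma_n$;
\item[\rm(c)] $\sigma_n=\sup\{\gamma:k_\gamma\le n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
An \emph{$n$-pair} $(B,h)$ consists of a chain $B\in H_n$ of successor length and a link $h\in W_n$ from the last arena of $B$ to $K(\sigma_n)$. Let $s\in K(\sigma_n)$ be a finite sequence. Let $(B,h)$ and $(B',h')$ be $n$-pairs of lengths $\eta\le\eta'$. The second is an \emph{$s$-extension} of the first if
\begin{itemize}
\item[--] $B'\res\eta=B$ and $h'\circ j_{\eta\eta'}=h$;
\item[--] for $\eta\le\gamma<\eta'$ we have $k_\gamma\ge n$, and $k_\gamma=n$ implies $s\subseteq h'(j_{\gamma\eta'}(s_\gamma))$.
\end{itemize}
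Lemma~\ref{factor} allows us to lengthen any $n$-pair by one link. We may choose $k_\gamma$ and $s_\gamma$ for this link freely, and we take any $f_\gamma\in H_n$ that satisfies (C2).

We build $C$ in stages. Stage $n$ starts from an $n$-pair. To start stage $0$, take a link $K(i_0)\to K(\sigma_0)$ in $W_0$, using (S2), (S3) and Lemma~\ref{std}, and factor it by Lemma~\ref{factor}.

\textbf{Preparation for stage $n$.} Let $K^+(\iota)=(L_{\iota[3]},\in,\iota,\iota[1],\iota[2])$. By (S2) and (S3), $W_{n+1}$ contains an elementary embedding
\[
\pi_n:K^+(\sigma_n)\to K^+(\sigma_{n+1})
\]
that is the identity on $\sigma_n$. Its restriction to $K(\sigma_n)$ is a link. Factor this link in $W_{n+1}$ as $h^*\circ j^*$, where $j^*:K(\sigma_n)\to N^*$. Choose a bijection $f:\omega\to N^*$ in $H_{n+1}$ that maps the even numbers onto $K(\sigma_n)$. The link $j^*$, the map $f$, the number $n+1$ and the empty sequence determine a real $r$ as in Definition~\ref{chain}. Put
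\[
s^m=\big\langle\langle r(l),f(2l)\rangle:l<m\big\rangle\in K(\sigma_n).
\]

\textbf{Stage $n$ is carried out in $W_{n+1}$.} List all pairs of a formula and an element of $H_n$ as $(\varphi_m,p_m)$, $m<\omega$. At step $m$ we extend the current $n$-pair three times.
\begin{enumerate}
\item Add a link, with $k_\gamma=n+1$, so that $s^m$ is in the range of the new embedding into $K(\sigma_n)$.
\item Add a link with $k_\gamma=n$ and with $s_\gamma$ equal to the preimage of $s^m$.
\item If there is an $s^m$-extension $(B',h')$ such that $H_n\models\varphi_m(B'',p_m)$ for some initial segment $B''$ of $B'$, then pass to one.
\end{enumerate}
Let $\eta_n\le\sigma_n$ be the supremum of the lengths obtained. The ranges of the embeddings exhaust $K(\sigma_n)$, since they eventually contain each $f(2l)$. So $N_{\eta_n}=K(\sigma_n)$ is the direct limit.

Append the prepared link $j^*$ with its data. Condition (C3) holds at $\eta_n$ with $k=n$, because after step $m$ only $s^m$-extensions are made. Together with $h^*$, the resulting chain is an $(n+1)$-pair, and this pair starts the next stage. It follows that
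\begin{equation}\label{pi}
j_{\eta_n\eta_{n+1}}=\pi_n\res K(\sigma_n),\qquad\text{and}\qquad k_\gamma>n\ \text{ for all }\gamma\ge\eta_n.
\end{equation}

\textbf{Reflection.} We first prove (b) with $\eta_n,\eta_{n'}$ in place of $\sigma_n,\sigma_{n'}$. Let $(\varphi,p)=(\varphi_m,p_m)$, and let $(B,h)$ be the pair to which item 3 was applied at step $m$ of stage $n$. Let $(B',h')$ be a pair of stage $n'$ that includes the given segment $C\res\gamma$.

The composition $\pi=\pi_{n'-1}\circ\dots\circ\pi_n$ fixes $G\res\sigma_n$ pointwise, so it lifts to an elementary embedding
\[
\pi:K^+(\sigma_n)[G\res\sigma_n]\to K^+(\sigma_{n'})[G\res\sigma_{n'}].
\]
These two models contain all $n$-pairs and all $n'$-pairs, respectively. Moreover $\pi$ is the identity on $H_n$, and it maps $H_n$ to $H_{n'}$ and $K(\sigma_n)$ to $K(\sigma_{n'})$. By \eqref{pi},
\[
\pi(B)=B,\qquad \pi(h)=j_{\eta_n\eta_{n'}}\circ h,\qquad \pi(s^m)=j_{\eta_n\eta_{n'}}(s^m).
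\]
Every index $\xi$ of a link of $B'$ beyond $B$ has $k_\xi\ge n$. If $k_\xi=n$ then $\xi<\eta_n$ and $s^m\subseteq j_{\xi\eta_n}(s_\xi)$, so that $\pi(s^m)\subseteq j_{\xi\eta_{n'}}(s_\xi)$. Thus $(B',h')$ witnesses the $\pi$-image of the hypothesis of item 3. By elementarity that hypothesis was true, and a suitable extension was taken at stage $n$.

Finally, $\eta_n=\sigma_n$. Otherwise $p=\eta_n$ belongs to $H_n$, and the property ``the chain has length $p$'' reflects below $\eta_n$, which is absurd. This proves (a) and (b). Claim (c) follows from item 2 and \eqref{pi}.
\end{proof}

\textbf{We fix this $C$ for the rest of the proof.}

\section{The forcing and the basic extension}

By (C3), the reals $r_\delta$ at limit levels can be recovered from the earlier levels. The other $r_\beta$ will be coded in each column of a generic set $x\subseteq\Omega$, where $\Omega=\omega\times\omega\times2\times\omega^{<\omega}$. The first coordinate of a point of $\Omega$ is its \emph{column}.

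A \emph{sentence} is either an atom $\langle0,o\rangle$ with $o\in\Omega$, or a pair $\langle1,\Psi\rangle$ with $\Psi$ a set of sentences. The atom means ``$o\in x$'', and the pair means ``no member of $\Psi$ is true''. The usual ramified language assigns to each formula $\varphi$ and ordinals $\vec\xi<\alpha$ a sentence $[\varphi(\vec\xi)]_\alpha$ that is true of $x$ iff $L_\alpha[x]\models\varphi(\vec\xi)$. Here $\varphi$ may mention $x$. The assignment is a primitive recursive set function, independent of $x$.

By recursion on $\gamma<\sigma$ we define the following objects.

\medskip\noindent
\emph{The key $g_\gamma\in\omega^\omega$, for non-limit $\gamma$.} Let $g_0$ be the zero sequence. If $\gamma=\beta+1$, build $g_\gamma$ by least finite extensions so as to meet, in turn, all dense subsets of $\omega^{<\omega}$ that are r.e.\ in the real $d_\beta$ defined below. Thus $g_\gamma$ is uniformly recursive in $d_\beta''$. Put
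\[
R(l,\gamma,n,i)=\{\langle l,n,i,g_\gamma\res m\rangle:m<\omega\}.
\]

\noindent
\emph{The forcing $Q_\gamma$.} A condition is a pair $(t,Y)$. Here $t$ is a finite partial function from $\Omega$ to $2$, and $Y$ is a finite set of triples $\langle l,\beta,n\rangle$ with $l,n<\omega$ and $\beta\le\gamma$ non-limit. A condition $(t',Y')$ extends $(t,Y)$ if $t\subseteq t'$, $Y\subseteq Y'$, and $t'$ is $0$ at all its new points in $R(l,\beta,n,r_\beta(n))$ whenever $\langle l,\beta,n\rangle\in Y$.

Two conditions are compatible iff their componentwise union extends both. In particular, conditions with the same first component are compatible.

\medskip\noindent
\emph{The relation $F_\gamma$} between conditions $q=(t,Y)\in Q_\gamma$ and sentences $\psi\in L_\gamma$. If $\psi=\langle0,o\rangle$ then $q\,F_\gamma\,\psi$ means $t(o)=1$. If $\psi=\langle1,\Psi\rangle$ then it means that $q$ is incompatible with every $q'$ such that $q'\,F_\beta\,\chi$ for some $\beta<\gamma$ and $\chi\in\Psi$.

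\medskip\noindent
\emph{The real $d_\gamma$.} It codes, under the numbering $f_\gamma$, the ordinal $\gamma$ and the indexed families
\[
\langle r_\beta,g_\beta,F_\beta:\beta\le\gamma\rangle\quad\text{and}\quad\langle d_\beta:\beta<\gamma\rangle,
\]
where $g_\beta$ is omitted for limit $\beta$. The families are viewed as relations on $L_{\gamma+\omega\cdot2}\subseteq L_{\kappa_{\gamma+1}}$.

\medskip
These objects are obtained from $C\res(\gamma+1)$ by an absolute recursion, which applies to any chain. So they belong to $H_n$ if $\gamma<\sigma_n$. The keys are pairwise distinct, since $g_{\beta+1}$ is not recursive in $d_\beta$. Hence the sets $R(l,\gamma,n,i)$ are pairwise almost disjoint.

Our forcing notion is $Q=\bigcup_{\gamma<\sigma}Q_\gamma$. It is the finite-support product of $\omega$ identical factors, one for each column.

\begin{lemma}\label{predense}
If $D\subseteq Q_\gamma$ is dense in $Q_\gamma$ and r.e.\ in $d_\gamma$ under the numbering $f_\gamma$, then $D$ is predense in $Q$.
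\end{lemma}
\begin{proof}
Let $(t,Y)\in Q$. Write $Y=Y_0\cup Y_1$, where $Y_1$ consists of the triples whose ordinal exceeds $\gamma$. Let $\beta_1<\dots<\beta_m$ be these ordinals.

Let $U$ be the set of tuples of strings $\langle\rho_1,\dots,\rho_m\rangle$ for which some $(t',Y')\in D$ extends $(t,Y_0)$ and has the following property: $t'$ is $0$ at all its new points $\langle l,n,i,\rho\rangle$ such that, for some $k$, $\langle l,\beta_k,n\rangle\in Y_1$ and $\rho$ is comparable with $\rho_k$. The set $U$ is open and r.e.\ in $d_\gamma$.

It is also dense. Given a tuple, first extend $t$ by zeros at the finitely many points of the above form with $\rho\subseteq\rho_k$. Then extend the resulting condition of $Q_\gamma$ to some $(t',Y')\in D$. Finally append to each $\rho_k$ a number that does not occur in $t'$.

Each $g_{\beta_k}$ meets all dense sets that are r.e.\ in $d_\gamma\oplus g_{\beta_1}\oplus\dots\oplus g_{\beta_{k-1}}$. So the successive sections of $U$ along these keys are dense, and $\langle g_{\beta_1},\dots,g_{\beta_m}\rangle$ extends a tuple in $U$. If $(t',Y')$ is a witness for this tuple, then $(t',Y'\cup Y_1)$ extends both $(t',Y')$ and $(t,Y)$.
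\end{proof}

We force with $Q$ over a countable transitive model of $\mathsf{ZFC}^-$ that contains $C$. A generic filter yields the set $x$ of all points at which some condition in the filter takes the value $1$.

\begin{lemma}\label{local}
If $q\in Q_\gamma$ and $\psi\in L_\gamma$ is a sentence, then $q\,F_\gamma\,\psi$ iff $q$ forces $\psi$ in $Q$.
\end{lemma}
\begin{proof}
We show by induction on $\gamma$ that, for any generic filter $J$, a sentence $\psi\in L_\gamma$ is true iff $q\,F_\gamma\,\psi$ for some $q\in J\cap Q_\gamma$. This is clear for atoms. Let $\psi=\langle1,\Psi\rangle$, and note that each $\chi\in\Psi$ lies in some $L_\beta$, $\beta<\gamma$. Let $D_0$ be the set of all $q'$ such that $q'\,F_\beta\,\chi$ for some $\beta<\gamma$ and $\chi\in\Psi$. By the inductive hypothesis, $\psi$ is true iff $J\cap D_0=\varnothing$.

The conditions in $Q_\gamma$ that either extend a member of $D_0$ or are $F_\gamma$-related to $\psi$ form a dense set, r.e.\ in $d_\gamma$. The filter $J$ meets this set by Lemma~\ref{predense}, and it cannot contain conditions of both kinds. This completes the induction.

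Thus $q\,F_\gamma\,\psi$ implies that $q$ forces $\psi$. The converse is clear for atoms. If $q$ forces $\langle1,\Psi\rangle$ then it is incompatible with all members of $D_0$, as required.
\end{proof}

\textbf{Fix a generic $x$.} The \emph{basic extension} is $L_\sigma[x]$. By density and almost disjointness, for non-limit $\beta<\sigma$ we have
\begin{equation}\label{code}
r_\beta(n)=i\quad\text{iff}\quad x\cap R(0,\beta,n,i)\text{ is finite}.
\end{equation}

\begin{lemma}\label{stable}
For every $n$, $L_{\sigma_n}[x]\prec_{\Sigma_1}L_\sigma[x]$, and hence $L_{\sigma_n}[x]$ is admissible. The sequence $C$ is definable over $L_\sigma[x]$ from $x$, and every ordinal below $\sigma$ is countable in $L_\sigma[x]$.
\end{lemma}
\begin{proof}
It suffices to consider a $\Sigma_1$ formula $\varphi(\vec\xi)$ whose parameters are $x$ and ordinals below $\sigma_n$. Suppose that it holds in some $L_\alpha[x]$, $\alpha<\sigma$, and fails in $L_{\sigma_n}[x]$. Let $(t,Y)$ force both facts. By Lemma~\ref{local}, $(t,Y)\,F_\gamma\,[\varphi(\vec\xi)]_\alpha$ for a large enough $\gamma<\sigma$.

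Apply Theorem~\ref{refl}(b), with the parameters $t$ and $\vec\xi$, to the statement that the chain provides such $Y,\gamma,\alpha$. We get $Y'$ and $\gamma',\alpha'<\sigma_n$ with $(t,Y')\,F_{\gamma'}\,[\varphi(\vec\xi)]_{\alpha'}$. Then $(t,Y')$ forces that $\varphi(\vec\xi)$ holds in $L_{\sigma_n}[x]$. But $(t,Y')$ is compatible with $(t,Y)$, a contradiction.

Next, $r_\gamma$ is obtained from $C\res\gamma$ and $x$ by \eqref{code} or by (C3). The link coded by $r_\gamma$, the map $f_\gamma$, and the arenas at limit levels are obtained by transitive collapses of well-founded relations. An admissible set contains the collapse of any well-founded extensional relation that it contains. So this is a $\Sigma_1$ recursion that can be carried out in each $L_{\sigma_n}[x]$. In particular $f_\gamma\in L_\sigma[x]$, and $\gamma\subseteq\ran f_\gamma$.
\end{proof}

\section{The winning strategies}

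Put $z=x\oplus r_0$. Given a real $y$, we consider the notations $a\in\cO^y$ with $|a|=|a|^y<\sigma$, under Kleene's order $<_\cO$. The notation for $0$ is $1$, the successor of $a$ is $2^a$, and a limit notation $b$ comes with a $y$-recursive sequence $b_0<_\cO b_1<_\cO\cdots$. For a constant $c\ge2$, to be chosen below, we define oracles $Z_a$ and numberings $\nu_a$ of $N_{|a|}$:
\begin{align*}
Z_1&=z\oplus y, & \nu_1(m)&=f_0(2m);\\
Z_{2^a}&=Z_1\oplus Z_a^{(c)}, & \nu_{2^a}&=f_{|a|};\\
Z_b&=Z_1\oplus\textstyle\bigoplus_nZ_{b_n}, & \nu_b(\langle n,m\rangle)&=j_{|b_n||b|}(\nu_{b_n}(m)).
\end{align*}
In this section \emph{uniformly} means that the indices are found $y$-recursively by one program for all $y$. As usual, $Z_b$ uniformly computes $Z_a$ for $a<_\cO b$.

\begin{lemma}\label{decode}
For a suitable $c$, the following holds uniformly for all $b$, where $\delta=|b|$.
\begin{enumerate}
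\item[\rm(a)] $Z_b$ presents $N_\delta$ under $\nu_b$. For $a<_\cO b$ it computes $j_{|a|\delta}$ and $d_{|a|}$.
\item[\rm(b)] $Z_b''$ computes $r_\delta$ and $f_\delta^{-1}\circ\nu_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose $c$. Suppose that (a) and (b) hold for $b$. If $a<_\cO b$ then $d_{|a|}$ is written in the numbering $\nu_{2^a}$, and the objects it mentions are fixed by $j_{|a|+1,\delta}$. So $Z_b''$ can rewrite all these reals in the numbering $f_\delta$. The remaining parts of $d_\delta$ are $r_\delta$, the number of $\delta$, $g_\delta$ and $F_\delta$, and the last three have fixed arithmetical definitions from the rest. Then $g_{\delta+1}$ is recursive in $d_\delta''$, and $r_{\delta+1}$ is given by \eqref{code}.

Thus $d_\delta$ and $r_{\delta+1}$ are uniformly recursive in a fixed finite jump of $Z_b$. The number of jumps does not depend on $y$, $b$ or $c$. Let $c\ge2$ be at least this number.

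Now we use effective transfinite recursion. The case $b=1$ is clear, as $z$ computes $r_0$. The successor case follows from the choice of $c$ and (C2).

Let $b$ be a limit. Any finitely many elements of $N_\delta$ come from a single $N_{|b_n|}$, so (a) follows by elementarity. The set $\{a:a<_\cO b\}$ is r.e.\ in $y$, and $y$ decides the order of any two of its members. For such an $a$ and $\gamma=|a|$, the oracle $Z_b$ computes $k_\gamma$ and a $\nu_b$-number of $j_{\gamma\delta}(s_\gamma)$.

A statement ``for all sufficiently large $\gamma<\delta$, \dots'' with a $Z_b$-recursive matrix is therefore decided by $Z_b''$. So $Z_b''$ finds the least $k$ that occurs cofinally often among the $k_\gamma$. For each $m$ it then finds, by search, the eventual value in (C3). This gives $r_\delta(m)$ and a $\nu_b$-number of $f_\delta(2m)$, and (b) follows.
\end{proof}

\begin{lemma}\label{descent}
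Given $a<_\cO b$, a node $v$ of $N_{|a|}$, and any index $i$, one uniformly obtains a $Z_a$-index $\Delta(a,b,v,i)$ such that:
\begin{enumerate}
\item[\rm(a)] it is always an index of a strategy in $\Gamma(N_{|a|},v)$;
\item[\rm(b)] if $i$ is a $Z_b$-index of a strategy $S$ in $\Gamma(N_{|b|},j_{|a||b|}(v))$, then the new strategy refines $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use effective transfinite recursion on $b$. Note first that solutions for $(a,a')$ and for $(a',b)$ can be composed. Namely, apply $\Delta(a,a',v,\cdot)$ to the $Z_{a'}$-program that computes $v'=j_{|a||a'|}(v)$ and then runs $\Delta(a',b,v',i)$.

If $b$ is a successor, we may thus assume that $b=2^a$. This case is Lemma~\ref{step}, whose hypotheses hold by Lemma~\ref{decode}.

If $b$ is a limit, we may assume that $a=b_{n_0}$. A \emph{position of level $n$} is a finite sequence $\varpi=\langle v_0,w_0,\dots,v_m\rangle$ of $\nu_b$-numbers of nodes, each of the form $\langle n',l\rangle$ with $n'\le n$. The oracle $Z_{b_n}$ can read these numbers as nodes of $N_{|b_n|}$. By elementarity, the legality of a move is the same under both readings. We use the convention that a computation of at most $n$ steps has its output and its oracle queries below $n$. So $Z_{b_n}$ can simulate $n$ steps of a computation from $Z_b$, and can read its output.

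For $n\ge n_0$ and $\varpi$ of level $n$ we define a $Z_{b_n}$-recursive strategy $S_{n,\varpi}$ in $\Gamma(N_{|b_n|},v_m)$, as follows.
\begin{itemize}
\item[--] Run program $i$ with oracle $Z_b$ on $\langle v_0,\dots,v_m\rangle$ for $n$ steps. If a legal answer appears, play it, and let $\varpi'$ be $\varpi$ followed by this answer and Extender's reply. Otherwise make no move yet, and let $\varpi'=\varpi$.
\item[--] From then on follow $\Delta(b_n,b_{n+1},v',i')$, where $v'$ is the last node of $\varpi'$ and $i'$ is the index of $S_{n+1,\varpi'}$.
\end{itemize}
The recursion theorem provides these indices. Each $S_{n,\varpi}$ is a total legal strategy, because (a) for $(b_n,b_{n+1})$ holds whatever $i'$ may be. Let $\varpi_0=\langle v\rangle$, and let $\Delta(a,b,v,i)$ be the index of $S_{n_0,\varpi_0}$. This gives (a).

To prove (b), let $\tau$ be an outcome of $S_{n_0,\varpi_0}$. Let $\varpi_1$ be the position $\varpi'$ reached in a run with this outcome. By (b) for $(b_{n_0},b_{n_0+1})$, $\tau$ is an outcome of $S_{n_0+1,\varpi_1}$. Continuing, we get positions $\varpi_0\subseteq\varpi_1\subseteq\cdots$, all legal and consistent with $S$, such that $\tau$ is an outcome of every $S_{n_0+k,\varpi_k}$. In particular $\tau$ extends the last label of every $\varpi_k$.

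The sequence of positions is not eventually constant, since on any fixed position program $i$ gives its legal answer within $n$ steps for all large $n$. So its union is an infinite run according to $S$, with outcome $\tau$.
\end{proof}

\begin{theorem}\label{win}
For each $e\in E$, player II has a strategy in $\cG_e$, recursive in $z$ uniformly in $e$, such that no play $y$ according to it satisfies both $e\in\cO^y$ and $|e|^y<\sigma$.
\end{theorem}
\begin{proof}
Call $y$ \emph{bad} if $e\in\cO^y$ and $|e|^y<\sigma$. Note that $e\ne1$, since I wins $\cG_1$. Fix a node $v$ of $N_0$.

For a bad $y$, apply Lemma~\ref{top} in $N_{|e|}$, then Lemma~\ref{descent} with $a=1$ and $b=e$, and then Lemma~\ref{BA}. We get a strategy $S^y$ in the game $A_1(v)$ of $N_0$. All its outcomes are $\lambda$-good, where $\lambda=\lambda^{N_{|e|}}>|e|^y$. A single program computes $S^y$ from $z\oplus y$ for all bad $y$.

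For an arbitrary $y$, let $S_t$ run this program for $t$ steps using only $z$ and $y\res t$, and repeat the last node if no legal answer appears. Lemma~\ref{AB} gives a strategy $S^*$ in $B_1(v)$ whose answer in round $t$ is computed from $z$ and $y\res t$. If $y$ is bad then $S_t\to S^y$, so $S^*$ refines $S^y$.

While playing $\cG_e$, player II conducts a run of $B_1(v)$ on the side. When $y\res t$ is known, Replacer makes his move in round $t$ by $S^*$. Extender replies with the first legal node whose label is defined at $\langle e,y\res t\rangle$. If it is the turn of II, she plays the value of that label at $\langle e,y\res t\rangle$.

This strategy is recursive in $z$. Let $y$ be a play according to it, and let $\tau$ be the outcome of the side run. Then $y$ is also a play according to $\tau_e$. If $y$ were bad, then $\tau$ would be $\lambda$-good for some $\lambda>|e|^y$, and this is a contradiction.
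\end{proof}

\section{The model}\label{smodel}

Let $M=M[x]$ be the set of reals of $L_\sigma[x]$. We verify that $M$ satisfies Theorem~\ref{t1}.

\medskip\noindent
\textbf{Part 1:} $M$ is a $\beta$-model of $\Pi^1_2\CA_0$.

By Lemma~\ref{stable}, $\sigma$ is a limit of $x$-admissible ordinals. So $M$ is a $\beta$-model, and every $\Sigma^1_2$ formula over $M$ is equivalent to a $\Sigma_1$ formula over $L_\sigma[x]$. Suppose that the parameters of the formula lie in $L_{\sigma_n}[x]$. By Lemma~\ref{stable}, the set it defines is definable over $L_{\sigma_n}[x]$, and so belongs to $M$. The same lemma shows that the well-orderings in $M$ have exactly the order types below $\sigma$.

\medskip\noindent
\textbf{Part 2:} $M$ satisfies (i).

If $e\notin E$ then I has a constructible winning strategy in $\cG_e$. It belongs to $N_0$, so it is recursive in $z\in M$. If $y\in M$ and $e\in\cO^y$ then $|e|^y<\sigma$. So for $e\in E$ the strategy of Theorem~\ref{win} wins all plays in $M$.

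The strategies for $e\notin E$ can be chosen in $L$, and the others are uniformly recursive in $z$. Hence $M$ even contains a sequence of winning strategies for all the games $\cG_e$.

\medskip\noindent
\textbf{Part 3:} $M$ satisfies (ii).

Here we use the permutation argument of \cite{KL}. Let $\Phi$ be a formula without parameters, and suppose that $u=\{m:M\models\Phi(m)\}$ belongs to $M$.

A permutation of finitely many columns induces an automorphism of $Q$. It changes the generic set recursively, so it does not change $M[x]$. Any two conditions become compatible once one of them is moved to columns not used by the other. Therefore no two conditions decide ``$M[\dot x]\models\Phi(m)$'' differently. So this statement is forced by the weakest condition if $m\in u$, and its negation is so forced if $m\notin u$.

Since $u\in L_\sigma[x]$, there is a sequence of sentences $\langle\psi_m:m<\omega\rangle\in L_\sigma$ with $u=\{m:\psi_m\text{ is true of }x\}$. Some condition $q$ forces that, for all $m$, $\psi_m$ is equivalent to $M[\dot x]\models\Phi(m)$. Choose $n$ and $\gamma<\sigma_n$ such that $q\in Q_\gamma$ and the sequence lies in $L_\gamma$. By Lemma~\ref{local},
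\[
u=\{m:q\,F_\gamma\,\psi_m\}\in H_n\subseteq L[G\res\sigma_n].
\]

\medskip\noindent
\textbf{Part 4:} $M$ satisfies (iii).

Consider the following property of a set $\Sigma$ of formulas.
\begin{enumerate}
\item[$(\sharp)$] There is a real $w$ such that, for all $\varphi$ and all $w$-admissible $\omega<\alpha_0<\dots<\alpha_m$, where $m$ is the number of free variables of $\varphi$,
\[
\varphi\in\Sigma\quad\text{iff}\quad L_{\alpha_m}\models\varphi(\alpha_0,\dots,\alpha_{m-1}).
\]
\end{enumerate}
Suppose that $M\models$ ``$\zs$ exists'', and let $w\in M$ code the Ehrenfeucht--Mostowski set or the premouse. By Part 1, its models, or iterates, of all lengths below $\sigma$ are really well-founded. Their indiscernibles, or critical points, form an increasing continuous sequence $\langle\mu_\xi:\xi<\sigma\rangle$. The truth of $L_{\mu_{\xi_m}}\models\varphi(\mu_{\xi_0},\dots,\mu_{\xi_{m-1}})$ does not depend on the choice of $\xi_0<\dots<\xi_m$.

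If $\omega<\alpha<\sigma$ and $\alpha$ is $w$-admissible, then the models or iterates of length ${<}\,\alpha$ belong to $L_\alpha[w]$, and hence $\mu_\alpha=\alpha$. So the set $\Sigma\in M$ read off from $\mu_0,\mu_1,\dots$ satisfies $(\sharp)$ in $M$.

On the other hand, for any $w\in M$ all but finitely many $\sigma_n$ are $w$-admissible, and the $\sigma_n$ are Silver indiscernibles. Thus a set that satisfies $(\sharp)$ in $M$ can only be the true $\zs$. It follows that $\zs$ belongs to $M$ and is definable there without parameters. By Part 3 it lies in a set-generic extension of $L$, which is impossible. Theorem~\ref{t1} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{t2}]
The system $\Sigma^1_3\AC_0$ includes $\Delta^1_3\CA_0$, and it is conservative over $\Pi^1_2\CA_0$ for $\Pi^1_4$ sentences \cite[\S\S\,VII.6, IX.4]{Si}. Let $\Theta$ say: if there is a sequence of winning strategies for all lightface analytic games, then $\zs$ exists. This is an implication between $\Sigma^1_3$ sentences, so it is $\Pi^1_4$.

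If $\Sigma^1_3\AC_0$ proved Harrington's theorem, then it would prove $\Theta$, and so would $\Pi^1_2\CA_0$. But by Parts 1, 2 and 4, the theory $\mathsf{ZFC}+$``$\zs$ exists'' proves that $\Pi^1_2\CA_0+\neg\Theta$ has a model. That theory would then be inconsistent.
\end{proof}

\section{Remarks and questions}

\begin{remark}\label{rdef}
The true $\zs$ is definable over $M$ with the parameter $x$. Indeed, the sequence $\langle\sigma_n:n<\omega\rangle$ is definable from $x$ by Lemma~\ref{stable} and Theorem~\ref{refl}(c), and $\zs$ is the type of this sequence in $L_\sigma$. So, like the coded reals in \cite{KL}, $\zs$ is missing from $M$ through the failure of a single instance of Comprehension.
\end{remark}

Three questions remain in connection with Theorems \ref{t1} and \ref{t2}.

\begin{problem}
The strategies of Theorem~\ref{win} are shown to win only against ranks below $\sigma$. Is there a real that computes truly winning strategies for all lightface analytic games, but in which $\zs$ is not hyperarithmetic?
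\end{problem}

\begin{problem}
The conservation argument for Theorem~\ref{t2} does not produce an $\omega$-model. Does Harrington's theorem fail in some $\beta$-model of $\Delta^1_3\CA_0$?
\end{problem}

\begin{problem}
Determine the exact consistency strength of $\Pi^1_2\CA_0+\Det$.
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{AKY} J. P. Aguilera, T. Kouptchinsky, and K. Yokoyama. The reverse mathematics of analytic measurability. arXiv:2603.22503, 2026.

\bibitem{AK} C. J. Ash and J. F. Knight. \emph{Computable Structures and the Hyperarithmetical Hierarchy}. North-Holland, 2000.

\bibitem{BJW} A. Beller, R. Jensen, and P. Welch. \emph{Coding the Universe}. Cambridge University Press, 1982.

\bibitem{Ch} Y. Cheng. \emph{Incompleteness for Higher-Order Arithmetic: An Example Based on Harrington's Principle}. Springer, 2019.

\bibitem{CS} Y. Cheng and R. Schindler. Harrington's principle in higher order arithmetic. \emph{J. Symb. Log.}, 80(2):477--489, 2015.

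\bibitem{Fr} H. Friedman. One hundred and two problems in mathematical logic. \emph{J. Symb. Log.}, 40:113--129, 1975.

\bibitem{Ha} L. Harrington. Analytic determinacy and $0^\sharp$. \emph{J. Symb. Log.}, 43:685--693, 1978.

\bibitem{Je} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{JS} R. B. Jensen and R. M. Solovay. Some applications of almost disjoint sets. In \emph{Mathematical Logic and Foundations of Set Theory}, pages 84--104. North-Holland, 1970.

\bibitem{KL} V. Kanovei and V. Lyubetsky. The parameterfree Comprehension does not imply the full Comprehension in the 2nd order Peano arithmetic. arXiv preprint, September 2022.

\bibitem{Ma} D. A. Martin. Measurable cardinals and analytic games. \emph{Fund. Math.}, 66:287--291, 1970.

\bibitem{Ma2} D. A. Martin. A purely inductive proof of Borel determinacy. In \emph{Recursion Theory}, Proc. Sympos. Pure Math. 42, pages 303--308. AMS, 1985.

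\bibitem{Mo} A. Montalb\'an. A new game metatheorem for Ash--Knight style priority constructions. Preprint.

\bibitem{Sa} G. E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Sc} R. Schindler. Proper forcing and remarkable cardinals II. \emph{J. Symb. Log.}, 66:1481--1492, 2001.

\bibitem{Si} S. G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{St} J. R. Steel. Forcing with tagged trees. \emph{Ann. Math. Logic}, 15:55--74, 1978.

\end{thebibliography}

\end{document}
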